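# The Exact Cost of a Dirac Path Measure and the Nonexistence of Approximate Ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirac equation in three space dimensions is known to have no path measure. We strengthen this statement in two ways. (i) In every space dimension $d\ge2$, for every initial state and a class of potentials that includes the Coulomb field, no finite complex measure with a time-local action approximates the evolution better than the zero measure does. If the probing vector potentials are bounded by $\Lambda$, a fixed accuracy requires total variation exponential in $\Lambda$. For bounded potentials this order is attained. (ii) If the transverse momenta are confined to a symmetric convex body $K$, the least total variation of an exact massless path measure is $e^{T\ell(K)}$, where $\ell(K)$ is the largest sum of semi-axes of an ellipsoid in $K$. For a ball of radius $\Lambda$ and any mass, it is asymptotic to $e^{(d-1)\Lambda T}$. The optimal massless measure comes from a telegraph process with transverse jumps.

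## 1 Introduction

This paper develops two obstructions to a path measure for the Dirac equation in $1+d$ dimensions. Each comes with a rate.

1. A *Clifford* obstruction. Short pulses of a vector potential multiply the spinor by anticommuting matrices. Long products of these matrices have exponentially small correlation with every product of scalar weights. This excludes even crude approximations.
2. A *Bernstein* obstruction. Each reversal of the velocity along one axis carries a transverse derivative. Under a momentum cutoff, a measure can imitate this derivative only at the price set by Bernstein's inequality. These prices multiply, and the resulting bound is sharp.

The starting point is the no-go theorem of Datta [1], which states that no probability measure on a classical path space reproduces Dirac evolution. Stronger results are known for the free equation. Zastawniak [2] excluded matrix-valued measures for $d=3$, Brenner's theorem [3] excludes them for every $d\ge2$, and Jefferies [4] proved that the operator-valued distributions are unbounded on cylinder sets. For $d=1$, Ichinose [5] constructed a matrix-valued measure.

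These nonexistence results concern exact representations valid at all momenta. They leave open whether a measure can serve a given state, whether it can do so approximately, and how large it must be under a cutoff. Theorem 1 addresses all three questions.

Section 2 fixes the framework, and Sections 3 and 4 establish the two obstructions. Section 5 constructs the matching measures. The main theorem is assembled in Section 6 and compared with the literature in Section 7. Section 8 lists what remains open.

**Notation Table**

| Notation | Meaning |
|---|---|
| $\alpha_1,\dots,\alpha_d,\beta$ | anticommuting Hermitian $N\times N$ matrices with square $I$ |
| $\alpha_\perp$ | $(\alpha_2,\dots,\alpha_d)$ |
| $m\ge0,\ T>0$ | mass and time horizon |
| $(\xi,q)\in\mathbb R\times\mathbb R^{d-1}$ | longitudinal and transverse momentum |
| $b(q)$ | $m\beta+\alpha_\perp\cdot q$ |
| $B$ | closed unit ball of $\mathbb R^{d-1}$ |
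| $\Vert\mu\Vert$ | total variation, using the Euclidean norm if $\mu$ is $\mathbb C^N$-valued |

When $m=0$ the matrix $\beta$ is not needed, so the Weyl equation is included.

## 2 Probabilistic Framework: Path Measures, Cutoffs and Local Actions

### 2.1 Hamiltonians and probing fields

**Definition 1.** A *Dirac Hamiltonian* is a self-adjoint operator $H$ on $L^2(\mathbb R^d;\mathbb C^N)$ with two properties.

- (H1) $e^{-ip\cdot x}He^{ip\cdot x}=H+\alpha\cdot p$ for all $p\in\mathbb R^d$.
- (H2) The domain of $H$ contains a dense subspace $\mathcal D$ that is invariant under all constant matrices.

Suppose that $-i\alpha\cdot\nabla+V(x)$, with $V$ Hermitian, is essentially self-adjoint on $C_c^\infty(\mathbb R^d\setminus\Sigma)$ for a closed null set $\Sigma$. Then its closure has both properties, because this core is invariant under $e^{ip\cdot x}$ and under constant matrices. This covers bounded $V$. For $d=3$ it also covers smooth electromagnetic potentials and Coulomb potentials of strength below $\sqrt3/2$ [8, Ch. 4].

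A *field* is a step function $p$ with value $p_k\in\mathbb R^d$ on $(t_{k-1},t_k]$, where $0=t_0<\dots<t_n=T$. It represents a spatially uniform vector potential. With $\tau_k=t_k-t_{k-1}$ and $\phi,\psi\in L^2$, put

$$
U[p]=e^{-i\tau_n(H+\alpha\cdot p_n)}\cdots e^{-i\tau_1(H+\alpha\cdot p_1)},\qquad Z[p]=\langle\phi,U[p]\psi\rangle .
$$

Let $W[p]$ be the same product with $H$ replaced by the matrix $m\beta$. It is the free evolution in momentum space. For a path $\omega$, write

$$
\int p\,d\omega=\sum_k p_k\cdot\big(\omega(t_k)-\omega(t_{k-1})\big).
$$

### 2.2 Kolmogorov path measures and their cost

*Path space* means $(\mathbb R^d)^{[0,T]}$ with the product $\sigma$-algebra. A measure on any other space of paths induces one here, with no greater total variation.

**Definition 2.** A *Kolmogorov path measure* for $(\phi,\psi)$ is a complex measure $\mu$ on path space such that

$$
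\int\prod_{k=0}^n f_k(\omega(t_k))\,d\mu=\langle\phi,f_ne^{-i\tau_nH}\cdots f_1e^{-i\tau_1H}f_0\psi\rangle \tag{1}
$$

for all partitions and all bounded continuous $f_k$.

Taking exponentials for the $f_k$ and using (H1) gives $\int e^{-i\int p\,d\omega}d\mu=Z[p]$. In the same way, a matrix-valued measure for the free propagator, applied to a unit spinor $u$, gives a $\mathbb C^N$-valued measure with

$$
\int e^{-i\int p\,d\omega}\,\mu(d\omega)=W[p]u . \tag{2}
$$

**Definition 3.** Let $K=-K\subset\mathbb R^{d-1}$ be compact and convex with nonempty interior. The *cost* $\mathcal C(K,u)$ is the infimum of $\|\mu\|$ over all $\mathbb C^N$-valued measures on path space that satisfy (2) for every field with values in $\mathbb R\times K$.

For $d=1$ this imposes no cutoff.

### 2.3 Local models

The first obstruction applies to a much larger class of representations.

**Definition 4.** Let $0<\Lambda\le\infty$. A *local model* consists of a measurable space $\Omega$, a complex measure $\mu$ on it, and a function $F[p]:\Omega\to\mathbb C$ for each field with $|p|\le\Lambda$. We require that, for every partition, there are measurable functions $F_k(v,\cdot)$ of modulus at most one such that

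$$
F[p](\omega)=\prod_k F_k(p_k,\omega) \tag{3}
$$

for all such fields on that partition. The *error* of the model is $\sup_{|p|\le\Lambda}\left|\int F[p]\,d\mu-Z[p]\right|$. We write $\mathcal M(\Lambda,\eta)$ for the infimum of $\|\mu\|$ over models with error at most $\eta$.

The weight $e^{-i\int p\,d\omega}$ satisfies (3). So does $\exp\big(i\int_0^T\mathscr L(t,p(t),\omega)\,dt\big)$ for any real Lagrangian $\mathscr L$. The sample space may carry momenta, spin directions or other hidden variables. The states and the background potential may enter the model in any way.

## 3 The Clifford Obstruction and the Failure of Approximation

### 3.1 A contraction estimate

Set

$$
\Gamma_0=I,\qquad \Gamma_j=e^{-i\pi\alpha_j/2}=-i\alpha_j\quad(1\le j\le d),\qquad \rho=\sqrt{\frac2{d+1}} .
$$

Thus $\rho<1$ exactly when $d\ge2$.

**Lemma 1.** If $|c_j|\le1$ for $0\le j\le d$, then $\big\|\frac1{d+1}\sum_j c_j\Gamma_j\big\|\le\rho$.

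*Proof.* Put $c=-i(c_1,\dots,c_d)$ and $X_\pm=c_0I\pm c\cdot\alpha$. The anticommutation relations give

$$
X_+^*X_++X_-X_-^*=2(|c_0|^2+|c|^2)I .
$$

Both terms on the left are nonnegative, so $\|X_+\|^2\le2(d+1)$. ∎

Let $\tau=\pi/(2\Lambda)$, let $e_1,\dots,e_d$ be the standard basis, and let $e_0=0$. For a word $w\in\{0,\dots,d\}^n$ with $n\tau\le T$, let $p_w$ be the field equal to $\Lambda e_{w_k}$ on $((k-1)\tau,k\tau]$ and to zero after time $n\tau$.

### 3.2 Arbitrary states and potentials

**Proposition 1.** Let $H$ be a Dirac Hamiltonian and let $\phi,\psi$ be unit vectors. Put $z=\langle\phi,e^{-iTH}\psi\rangle$ and suppose $0\le\eta<|z|$. Then there is $h\in(0,T]$ such that, for all finite $\Lambda$,

$$
\mathcal M(\Lambda,\eta)\ \ge\ \frac{|z|-\eta}{7\cdot2^d}\left(\frac{d+1}2\right)^{\lfloor h\Lambda/\pi\rfloor}.
$$

*Proof.* **Step 1: over a short time, the field only rotates the spinor.** Put $\delta=(|z|-\eta)/7$ and choose $\psi_0\in\mathcal D$ with $\|\psi-\psi_0\|\le\delta$. As $R$ runs over the unitary matrices, $R\psi_0$ stays in a bounded subset of a finite-dimensional subspace of $\mathcal D$. Hence $M=1+\sup_R\|HR\psi_0\|$ is finite. Set $h=\min(T,\delta/M)$.

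For any field $p$, let $U_p(s,t)$ be the propagator of $H+\alpha\cdot p$ from time $t$ to time $s$. Let $R(t)$ solve $\dot R=-i(\alpha\cdot p)R$ with $R(0)=I$. Away from the jumps of $p$,

$$
\frac d{dt}\,U_p(s,t)R(t)\psi_0=iU_p(s,t)HR(t)\psi_0 .
$$

Integrate over $[0,s]$ and then replace $\psi_0$ by $\psi$. This gives

$$
\|U_p(s,0)\psi-R(s)\psi\|\le3\delta\qquad(0\le s\le h), \tag{4}
$$

however large $p$ is.

**Step 2: even words change the amplitude by a sign.** Take $n=2\lfloor h\Lambda/\pi\rfloor$, so that $n\tau\le h$. Call $w$ *even* if each of the letters $1,\dots,d$ occurs an even number of times. For an even word,

$$
R(n\tau)=\Gamma_{w_n}\cdots\Gamma_{w_1}=r_wI,\qquad r_w=\pm1 .
$$

Apply (4) at $s=n\tau$, first to $p_w$ and then to the zero field. The two evolutions agree after time $n\tau$, so $|r_wZ[p_w]-z|\le6\delta$. A model with error at most $\eta$ therefore satisfies

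$$
\Big|r_w\int F[p_w]\,d\mu-z\Big|\le|z|-\delta\qquad\text{for every even }w. \tag{5}
$$

**Step 3: averaging.** Let $\kappa$ run over $\{\pm1\}^d$, and put $\kappa_0=1$. The indicator of the even words is $2^{-d}\sum_\kappa\prod_k\kappa_{w_k}$. Since $n$ is even, their proportion among all words is

$$
2^{-d}\sum_\kappa\Big(\frac{\kappa_0+\dots+\kappa_d}{d+1}\Big)^n\ge2^{-d}.
$$

Define $\Xi=(d+1)^{-n}\sum_{w\text{ even}}r_wF[p_w]$. Averaging (5) over the even words gives $|\int\Xi\,d\mu|\ge2^{-d}\delta$.

On the other hand, (3) gives the matrix identity

$$
\Xi(\omega)I=F_{n+1}(0,\omega)\;2^{-d}\sum_\kappa\ \prod_{k=n}^{1}\Big[\frac1{d+1}\sum_{j=0}^d\kappa_jF_k(\Lambda e_j,\omega)\Gamma_j\Big],
$$

where the first factor is absent if $n\tau=T$. By Lemma 1, $|\Xi|\le\rho^n$ everywhere. Thus $\rho^n\|\mu\|\ge2^{-d}\delta$, which is the claim. ∎

### 3.3 Explicit constants for the free equation

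**Proposition 2.** Let $F$ satisfy (3), let $\mu$ be $\mathbb C^N$-valued, and let $|u|=1$. Suppose that $|\int F[p]\,d\mu-W[p]u|\le\eta<1$ whenever $|p|\le\Lambda$. Then

$$
\|\mu\|\ge(1-\eta)\,e^{-mT/\rho}\,\rho^{-\lfloor2\Lambda T/\pi\rfloor}.
$$

*Proof.* Take $n=\lfloor2\Lambda T/\pi\rfloor$ and average over all words:

$$
A(\omega)=(d+1)^{-n}\sum_wF[p_w](\omega)\,W[p_w]^* .
$$

Each $W[p_w]$ is unitary, so $|\int A\,d\mu-u|\le\eta$. By (3), $A$ factorizes over the time intervals. Duhamel's formula gives $\|e^{-i\tau(m\beta+\Lambda\alpha\cdot e_j)}-\Gamma_j\|\le m\tau$. Lemma 1 then yields

$$
\|A(\omega)\|\le(\rho+m\tau)^n\le\rho^ne^{mT/\rho}.
$$

Hence $1-\eta\le\rho^ne^{mT/\rho}\|\mu\|$. ∎

For $d=3$ this bound grows like $2^{\Lambda T/\pi}$ at every tolerance $\eta<1$.

## 4 The Bernstein Obstruction and the Sharp Exponent

### 4.1 A geometric constant

Define

$$
\ell(K)=\max\{\operatorname{tr}L:\ L\text{ a real }(d-1)\times(d-1)\text{ matrix},\ LB\subset K\},
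$$

with $\ell=0$ for $d=1$. In a polar decomposition $L=PO$ we have $PB=LB$ and $\operatorname{tr}L\le\operatorname{tr}P$. A maximizer can therefore be taken symmetric and nonnegative, and $\ell(K)$ is the largest sum of semi-axes of an ellipsoid in $K$.

For the ball $\Lambda B$ and for the cube $[-\Lambda,\Lambda]^{d-1}$ we get $\ell=(d-1)\Lambda$. Indeed, each diagonal entry of an admissible $L$ is at most $\Lambda$, and $L=\Lambda I$ is admissible.

### 4.2 A band-limited test function

Fix a symmetric maximizer $L$, with rows and columns indexed by $2,\dots,d$.

**Lemma 2.** For $\theta\in[0,\pi/2]$ and $0<\varepsilon<1/2$, there is a finite matrix-valued measure $\gamma$ on $K$ whose transform $G(y)=\int e^{-iq\cdot y}\gamma(dq)$ satisfies

$$
\|G(y)\|\le1,\qquad G(0)=i\cos\theta\,\beta,\qquad \partial_jG(0)=(1-\varepsilon)\sin\theta\sum_kL_{jk}\alpha_k .
$$

*Proof.* For $x\in\mathbb R^{d-1}$ let

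$$
G_*(x)=i\cos\theta\,\cos|x|\;\beta+\sin\theta\,\frac{\sin|x|}{|x|}\,\alpha_\perp\cdot x .
$$

The triangle and Cauchy–Schwarz inequalities give $\|G_*\|\le1$. The functions $\cos|x|$ and $\sin|x|/|x|$ are the Fourier transforms of the wave kernels at time one, which are supported in $B$. Hence $G_*$ is the transform of a distribution supported in $B$.

Let $\chi$ be the transform of a smooth, even probability density supported in $B$. Then $|\chi|\le1$, $\chi(0)=1$ and $\nabla\chi(0)=0$. By the convolution theorem, $\chi(\varepsilon x)G_*((1-\varepsilon)x)$ is the transform of a smooth matrix-valued density supported in $B$.

Let $\gamma$ be the image of this density under $L$. It is supported in $LB\subset K$, and $G(y)=\chi(\varepsilon Ly)\,G_*((1-\varepsilon)Ly)$ has the stated properties. ∎

### 4.3 The lower bound

**Proposition 3.** For every unit spinor $u$,

$$
\mathcal C(K,u)\ge\exp\Big(T\sqrt{m^2+\ell(K)^2}\Big).
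$$

*Proof.* We pair $\mu$ with a functional of norm at most one. It inserts a factor $G$ in each short interval where the longitudinal velocity reverses.

**Step 1: one interval.** Choose $g_0,g_1\in C_c^\infty(\mathbb R)$ with values in $[0,1]$ and disjoint supports, such that $g_0(\pm1)=1$ and $g_1=1$ on $[-1+\varepsilon,1-\varepsilon]$. Write $\bar g_i=\frac12\int_{-1}^1g_i$. Then $\bar g_0\to0$ and $\bar g_1\to1$ as $\varepsilon\to0$.

In this proof $\tau=T/n$. Let $a_i$ be the measure on $\mathbb R$ with $\int e^{-i\xi x}a_i(d\xi)=g_i(x/\tau)$. By scaling, $\|a_i\|$ does not depend on $\tau$. On $\mathbb R\times K$ put

$$
\nu=(a_0\otimes\delta_0)\,I+a_1\otimes\gamma .
$$

Its transform is $g(x,y)=g_0(x/\tau)I+g_1(x/\tau)G(y)$, so $\|g\|\le1$.

**Step 2: pairing with $\mu$.** Define a linear map on $N\times N$ matrices by

$$
\Phi_\tau(X)=\int\nu(d\xi,dq)\;X\;e^{-i\tau(\xi\alpha_1+b(q))}.
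$$

Let $\mu$ be admissible in Definition 3, and put $\Delta_k=\omega(k\tau)-\omega((k-1)\tau)$. Multiply (2) on the left by $\nu(dp_1)\cdots\nu(dp_n)$ and integrate, starting with $p_n$. All the measures are finite, so Fubini's theorem gives

$$
\int g(\Delta_1)\cdots g(\Delta_n)\,\mu(d\omega)=\Phi_\tau^n(I)\,u .
$$

Therefore

$$
\|\mu\|\ge|\Phi_\tau^n(I)u| . \tag{6}
$$

**Step 3: expansion in $\tau$.** Since $b(q)$ anticommutes with $\alpha_1$,

$$
\int_0^\tau e^{-i(\tau-s)\xi\alpha_1}\,b(q)\,e^{-is\xi\alpha_1}ds=b(q)\int_0^\tau e^{i(\tau-2s)\xi\alpha_1}ds=b(q)\,\frac\tau2\int_{-1}^1e^{-i\tau\xi v}dv .
$$

Let $P_\pm=(I\pm\alpha_1)/2$. Duhamel's formula, applied twice, gives

$$
e^{-i\tau(\xi\alpha_1+b(q))}=e^{-i\tau\xi}P_++e^{i\tau\xi}P_--i\,b(q)\,\frac\tau2\int_{-1}^1e^{-i\tau\xi v}dv+O(\tau^2).
$$

The remainder has norm at most $\frac12\tau^2\max_K\|b\|^2$, uniformly in $\xi$.

Now integrate against $\nu$, using $g_0(\pm1)=1$, $g_1(\pm1)=0$ and $\int q_j\,\gamma(dq)=i\partial_jG(0)$. The total variation of $\nu$ is bounded independently of $\tau$, so $\Phi_\tau=\mathrm{id}+\tau\mathcal L_\varepsilon+O(\tau^2)$, where

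$$
\mathcal L_\varepsilon(X)=-im\bar g_0X\beta+\bar g_1\Big(-im\,G(0)X\beta+\sum_{j=2}^d\partial_jG(0)\,X\alpha_j\Big).
$$

**Step 4: limits.** Let $n\to\infty$ in (6) with $\varepsilon$ fixed, and then let $\varepsilon\to0$. We obtain $\|\mu\|\ge|e^{T\mathcal L}(I)u|$, where

$$
\mathcal L(X)=m\cos\theta\;\beta X\beta+\sin\theta\sum_{j,k}L_{jk}\,\alpha_kX\alpha_j .
$$

Because $L$ is symmetric, $\mathcal L(I)=(m\cos\theta+\ell(K)\sin\theta)I$. Hence $\|\mu\|\ge e^{T(m\cos\theta+\ell(K)\sin\theta)}$. Maximizing over $\theta$ completes the proof. ∎

## 5 Telegraph Processes with Transverse Jumps as an Optimal Benchmark

### 5.1 A derivative as an expectation

The next identity is the classical interpolation formula behind the inequalities of Bernstein and Szegő; see [10, Ch. 11]. We include the short proof.

**Lemma 3.** Let $0<\theta\le\pi/2$. There is a random pair $(\zeta,\sigma)$ that equals $(\theta+k\pi,(-1)^k)$ with probability $\sin^2\theta/(\theta+k\pi)^2$ for each $k\in\mathbb Z$. It satisfies

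$$
\mathbb E_\theta\big[\sigma e^{-is\zeta}\big]=\cos\theta-is\sin\theta\qquad(|s|\le1).
$$

*Proof.* The function $f(s)=(\cos\theta+is\sin\theta)e^{-is\theta}$ has $f(\pm1)=1$. With $x=\theta+k\pi$, its $k$th Fourier coefficient on $[-1,1]$ is

$$
\frac12\int_{-1}^1(\cos\theta+is\sin\theta)e^{-isx}ds=\frac{\sin(x-\theta)}x+\frac{\sin\theta\sin x}{x^2}=(-1)^k\frac{\sin^2\theta}{x^2}.
$$

The Fourier series converges absolutely, so its sum is $f$. Evaluating at $s=1$ shows that the probabilities sum to one. Multiplying the series by $e^{is\theta}$ and conjugating gives the identity. ∎

### 5.2 The process

Let $\mathcal E$ be a set of unit eigenvectors of $\alpha_1$, and let $\lambda\ge0$. Suppose that for each $S\in\mathcal E$ we are given a discrete random pair $(Y,S')\in\mathbb R^{d-1}\times\mathcal E$ with

$$
\lambda\,\mathbb E\big[e^{-iq\cdot Y}S'\big]=-i\,b(q)S\qquad(q\in K). \tag{7}
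$$

Start from $X_0=0$ and $S_0=u\in\mathcal E$, and run a Poisson clock of rate $\lambda$.

- Between rings, $S_t$ is constant and $X_t$ moves with velocity $\pm e_1$, where $\alpha_1S_t=\pm S_t$.
- At a ring, a fresh pair $(Y,S')$ is drawn for the current spinor. The position jumps by $(0,Y)$ and the spinor becomes $S'$.

**Lemma 4.** For every field with values in $\mathbb R\times K$,

$$
W[p]u=e^{\lambda T}\,\mathbb E\big[e^{-i\int p\,dX}S_T\big]. \tag{8}
$$

Consequently $\mathcal C(K,u)\le e^{\lambda T}$.

*Proof.* Put $v(t)=\mathbb E[e^{-i\int_0^tp\,dX}S_t]$, and suppose that $p=(\xi,q)$ on $(t,t+s]$. Condition on the past at time $t$.

The event of no ring contributes $e^{-\lambda s}e^{-is\xi\alpha_1}v(t)$ to $v(t+s)$. By (7), exactly one ring contributes $-is\,b(q)v(t)+O(s^2)$. Further rings contribute $O(s^2)$. These errors are uniform in $t$ because $|S_t|=1$. Hence

$$
\dot v=-\big(\lambda+i\xi\alpha_1+ib(q)\big)v,
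$$

which gives (8). The measure $\mu(A)=e^{\lambda T}\mathbb E[1_A(X)S_T]$ then satisfies (2), and $\|\mu\|\le e^{\lambda T}$. ∎

For $d\ge2$ put $J=i\beta\alpha_2$. This is a Hermitian involution. It commutes with $\alpha_j$ for $j\ne2$ and anticommutes with $\beta$.

**Proposition 4.** Let $u$ be a unit eigenvector of $\alpha_1$.

(a) $\mathcal C(K,u)\le e^{T(m+\ell(K))}$.

(b) If $d\ge2$, $K\subset[-\Lambda,\Lambda]^{d-1}$ and $u$ is also an eigenvector of $J$, then

$$
\mathcal C(K,u)\le\exp\Big(T\sqrt{m^2+\Lambda^2}+T(d-2)\Lambda\Big).
$$

*Proof.* (a) We first use the standard trace-duality argument. For $d\ge2$, let $K^\circ$ be the polar body of $K$, and let $\mathcal Q$ be the convex hull of the matrices $vy^{\mathsf T}$ with $|v|=1$ and $y\in K^\circ$. This set is compact and symmetric. Moreover, $LB\subset K$ holds exactly when $\operatorname{tr}(LQ)\le1$ for all $Q\in\mathcal Q$.

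If $I/\ell(K)$ lay outside $\mathcal Q$, separation would give such an $L$ with $\operatorname{tr}L>\ell(K)$, which is impossible. Hence there is a finite decomposition

$$
q=\sum_jc_j\,(y_j\cdot q)\,v_j,\qquad c_j\ge0,\quad\sum_jc_j=\ell(K),\quad|v_j|=1,\quad y_j\in K^\circ .
$$

For $d=1$ the sum is empty.

Let $\mathcal E$ consist of all unit eigenvectors of $\alpha_1$, and let $\lambda=m+\ell(K)$. If $\lambda=0$ there are no rings and (7) is trivial. Otherwise use the following rule.

- With probability $m/\lambda$, take $Y=0$ and $S'=-i\beta S$.
- With probability $c_j/\lambda$, draw $(\zeta,\sigma)$ with $\theta=\pi/2$, and take $Y=\zeta y_j$ and $S'=\sigma(\alpha_\perp\cdot v_j)S$.

In each case $S'\in\mathcal E$, because the matrix applied is unitary and anticommutes with $\alpha_1$. Since $|y_j\cdot q|\le1$ on $K$, Lemma 3 shows that the left side of (7) equals

$$
-im\beta S-i\sum_jc_j(y_j\cdot q)(\alpha_\perp\cdot v_j)S=-i\,b(q)S .
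$$

(b) Let $\mathcal E$ consist of the joint unit eigenvectors of $\alpha_1$ and $J$. This set is preserved by $\beta$ and by $\alpha_3,\dots,\alpha_d$. Put $\lambda_2=\sqrt{m^2+\Lambda^2}$ and $\lambda=\lambda_2+(d-2)\Lambda$. For a spinor with $JS=\kappa S$, use the following rule.

- With probability $\lambda_2/\lambda$, draw $(\zeta,\sigma)$ with $\cos\theta=m/\lambda_2$, and take $Y=\kappa\zeta e_2/\Lambda$ and $S'=-i\sigma\beta S$.
- For each $j\ge3$, with probability $\Lambda/\lambda$, draw $(\zeta,\sigma)$ with $\theta=\pi/2$, and take $Y=\zeta e_j/\Lambda$ and $S'=\sigma\alpha_jS$.

By Lemma 3 and the identity $\beta J=i\alpha_2$, the first case contributes

$$
-i\beta(m-iq_2J)S=-i(m\beta+q_2\alpha_2)S
$$

to (7). The other cases contribute $-iq_j\alpha_jS$. So (7) holds in both parts, and Lemma 4 applies. ∎

Every ring reverses the longitudinal velocity. The first coordinate of $X$ is thus Kac's telegraph process [11].

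### 5.3 Bounded potentials

**Proposition 5.** Let $H=-i\alpha\cdot\nabla+V(x)$, where $V$ is bounded and Hermitian and includes the mass term. Let $\phi,\psi$ be unit vectors and let $\eta>0$. Then there is a constant $C$, independent of $\Lambda$, such that

$$
\mathcal M(\Lambda,\eta)\le Ce^{(d-1)T\Lambda}.
$$

The bound is achieved on path space with the weight $e^{-i\int p\,d\omega}$.

*Proof.* Let $U_p^0(t,s)$ be the propagator for $V=0$. The Dyson series reads

$$
Z[p]=\sum_{j\ge0}(-i)^j\int_{0<s_1<\dots<s_j<T}\langle\phi,U_p^0(T,s_j)V\cdots VU_p^0(s_1,0)\psi\rangle\,ds .
$$

Let $\Pi$ be the projection onto wave numbers $|k|\le\Lambda_0$. Define $Z'[p]$ by replacing each $U_p^0$ with $U_p^0\Pi$.

**Step 1: $Z'\to Z$ uniformly in $p$ as $\Lambda_0\to\infty$.** For $f\in C_c^\infty$, the functions $U_p^0(t,s)f$ all have the same $H^1$ norm. By finite propagation speed they are supported in one fixed ball. Rellich's theorem shows that they form a precompact subset of $L^2$. By unitarity and density, the same holds when $f$ ranges over any precompact set.

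By induction, all intermediate vectors in the $j$th Dyson term lie in a precompact set that does not depend on $p$ or on the times. On such a set $\Pi\to I$ uniformly, so each term converges uniformly by telescoping. In both series the $j$th term is bounded by $(T\|V\|)^j/j!$. We can therefore fix $\Lambda_0$ so that $\sup_p|Z[p]-Z'[p]|\le\eta$.

**Step 2: $Z'$ is the transform of a measure.** The symbol of $U_p^0(t,s)$ at wave number $k$ is the massless matrix $W[p+k]$ on $(s,t]$. Apply (8) with $m=0$, $K=(\Lambda+\Lambda_0)B$ and $\lambda=(d-1)(\Lambda+\Lambda_0)$. Draw $u$ uniformly from an orthonormal eigenbasis of $\alpha_1$, and start the process at time $s$. For $|p|\le\Lambda$ this gives

$$
U_p^0(t,s)\Pi=\mathbb E\big[e^{-i\int_s^tp\,dX}\,Q\big],\qquad Q=Ne^{\lambda(t-s)}\,S_tu^*\,e^{-(X_t-X_s)\cdot\nabla}\,\Pi .
$$

The random operator $Q$ does not depend on $p$, and $\|Q\|\le Ne^{\lambda(t-s)}$.

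Insert independent copies on the successive Dyson intervals and concatenate the paths. We obtain $Z'[p]=\int e^{-i\int p\,d\omega}d\mu$ for a complex measure with

$$
\|\mu\|\le\sum_j\frac{(T\|V\|)^j}{j!}N^{j+1}e^{\lambda T}=Ne^{NT\|V\|}\,e^{(d-1)(\Lambda+\Lambda_0)T}.\qquad∎
$$

## 6 Quantitative No-Go Theorem

### 6.1 Statement and proof

**Theorem 1.**

**(A) Approximate representations.** Let $d\ge2$ and let $H$ be a Dirac Hamiltonian. Let $\phi,\psi$ be unit vectors and put $z=\langle\phi,e^{-iTH}\psi\rangle$.

1. For $0\le\eta<|z|$ there is $c>0$ such that $\mathcal M(\Lambda,\eta)\ge ce^{c\Lambda}$ for all $\Lambda$. If the potential is bounded and $\eta>0$, then also $\mathcal M(\Lambda,\eta)\le Ce^{(d-1)T\Lambda}$.
2. Every local model without a cutoff has error at least $|z|$. For $\phi=e^{-iTH}\psi$, no such model does better than $\mu=0$.
3. Whatever the value of $z$, there is no nonzero Kolmogorov path measure for $(\phi,\psi)$.

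**(B) Exact representations.** Let $d\ge1$ and let $u$ be a unit eigenvector of $\alpha_1$. If $m>0$ and $d\ge2$, let $u$ also be an eigenvector of $J$. (Such vectors span $\mathbb C^N$.) Then

$$
e^{T\sqrt{m^2+\ell(K)^2}}\ \le\ \mathcal C(K,u)\ \le\ e^{T(m+\ell(K))}. \tag{9}
$$

If $m=0$ or $d\le2$, the lower bound is an equality, attained by a process of Section 5. If $d\ge2$ and $K$ is the ball $\Lambda B$ or the cube $[-\Lambda,\Lambda]^{d-1}$, then for every mass

$$
1\ \le\ e^{-(d-1)\Lambda T}\,\mathcal C(K,u)\ \le\ e^{m^2T/(2\Lambda)}. \tag{10}
$$

*Proof.* Statement (A1) combines Propositions 1 and 5.

For (A2), a model without a cutoff restricts to a model for each finite $\Lambda$, with the same finite $\|\mu\|$. By (A1) its error cannot be less than $|z|$. If $\phi=e^{-iTH}\psi$, then $|z|=1$, and the zero measure has error exactly one.

For (A3), suppose that $\mu\ne0$ satisfies (1). Cylinder sets generate the $\sigma$-algebra, so (1) is nonzero for some partition and some $f_0,\dots,f_n$. Put

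$$
\psi'=f_0\psi,\qquad\phi'=(f_ne^{-i\tau_nH}\cdots e^{-i\tau_2H}f_1)^*\phi .
$$

Then $\langle\phi',e^{-it_1H}\psi'\rangle\ne0$. By (1) and (H1), the measure $\prod_kf_k(\omega(t_k))\,\mu(d\omega)$ with the weight $e^{-i\int p\,d\omega}$ is a local model for $(\phi',\psi')$ on $[0,t_1]$ with no error. After normalization this contradicts (A2).

For (B), the bounds (9) are Propositions 3 and 4(a). They coincide if $m=0$ or $d=1$. If $d=2$, then $K=[-\Lambda,\Lambda]$ for some $\Lambda$, and Proposition 4(b) meets the lower bound. Finally, (10) follows from (9), Proposition 4(b) and the inequality $\sqrt{m^2+\Lambda^2}\le\Lambda+m^2/(2\Lambda)$. ∎

In $3+1$ dimensions, (10) says that the cost is $(1+o(1))\,e^{2\Lambda T}$ as $\Lambda\to\infty$, for every mass.

### 6.2 Consequences

**Corollary 1 (vector measures).** For $d\ge2$ and $\psi\ne0$, no countably additive $L^2$-valued measure on path space has the cylinder integrals $f_ne^{-i\tau_nH}\cdots f_1e^{-i\tau_1H}f_0\psi$.

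*Proof.* Pairing such a measure with $e^{-iTH}\psi$ would give a nonzero Kolmogorov path measure. ∎

**Corollary 2 (minimum variance).** Let $u$ be as in (B). Let $X$ be a random path and $\Psi$ a random spinor whose joint law does not depend on $p$. Suppose that $e^{-i\int p\,dX}\Psi$ is an unbiased estimator of $W[p]u$ for all fields with values in $\mathbb R\times K$. Then its variance is at least

$$
e^{2T\sqrt{m^2+\ell(K)^2}}-1 .
$$

If $m=0$ or $d\le2$, the estimator (8) attains this value.

*Proof.* The variance is $\mathbb E|\Psi|^2-1$, and $\mathbb E|\Psi|^2\ge(\mathbb E|\Psi|)^2\ge\mathcal C(K,u)^2$. In (8), $|\Psi|=e^{\lambda T}$ is constant. ∎

**Remark 1.** The sets $\mathbb R\times K$ exhaust the unbounded symmetric convex cutoffs. An unbounded, closed, symmetric convex set of momenta is invariant under translation along a line, so after a rotation it has this form. Assume that it has nonempty interior. If $K$ is unbounded, it contains bodies with arbitrarily large $\ell$, and the cost is infinite. Otherwise (B) applies.

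**Remark 2.** The unbounded jumps in Section 5 reflect a real constraint. If all increments were bounded under $|\mu|$, both sides of (2) would be entire in $(p_1,\dots,p_n)$. Then (2) would hold for every field, which contradicts (9) when $d\ge2$.

## 7 Relation to Zastawniak, Jefferies and Other Work

The closest earlier results are those of Zastawniak [2] and Jefferies [4]. Zastawniak shows that the free equation in $3+1$ dimensions has no path-space measure. This also follows from Brenner's theorem [3]: a symmetric hyperbolic system with constant coefficients is well posed in $L^p$, $p\ne2$, exactly when its principal matrices commute. Jefferies's unboundedness theorem implies, by uniform boundedness, that some pairs of states have no complex measure. Part (A) covers every pair with a nonvanishing amplitude. It also allows singular potentials, arbitrary time-local actions and large errors, and it supplies a rate. I know of no earlier determination of the optimal cost in (B) for $d\ge2$.

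The argument in [1] includes the claim that the $1+1$ propagator is not a finite measure. That claim is incorrect. For $m=0$ the kernel is $P_+\delta(x-t)+P_-\delta(x+t)$, and the derivatives of $\delta$ in [1] come from expanding it in powers of $t$. A matrix-valued measure exists for every mass [5], and (9) shows that its cost is exactly $e^{mT}$. Once complex weights are allowed, the dividing line lies between $d=1$ and $d=2$. The separate assertion in [1] about correlations of the quantized fermion field is not addressed here.

The link between the $1+1$ Dirac equation and the telegraph process goes back to Feynman's checkerboard and to [6]. Fouque, Ichiba and Lam [7] recently extended it to nonlinear equations in $1+1$ dimensions. In higher dimensions there are lattice path sums, such as that of Foster and Jacobson [12], and phase-space path integrals [13]. These do not provide a finite measure in the continuum.

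Two ideas are borrowed from other subjects. The exponential gap between products of anticommuting matrices and products of numbers is the mechanism of Mermin's inequality [9]. Section 3 applies it to successive time intervals of one particle. The scalar extremal problem behind Lemmas 2 and 3 belongs to the classical theory of functions of exponential type [10]. The additions made here are the matrix test functional of Proposition 3, which makes the one-step costs multiply, and the process that attains the product.

## 8 Conclusions and Outlook

For $d\ge2$, the nonexistence of a Dirac path measure holds state by state and survives approximation. A momentum cutoff restores existence at an exponential price. For exact representations of the free equation, that price is $e^{T\sqrt{m^2+\ell(K)^2}}$ whenever $m=0$ or $d\le2$. For a transverse ball it is asymptotic to $e^{(d-1)\Lambda T}$ at every mass.

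These bounds concern one measure serving all the probing fields. They do not apply to samplers that are redesigned for each field, and they are not lower bounds for general algorithms.

Three constants remain undetermined:

- the exact cost at finite cutoff when $m>0$ and $d\ge3$, which is bounded by (9) and (10);
- the optimal exponent at a fixed positive error;
- the optimal exponent for exact representations when all $d$ momentum components are cut off. For the ball $|p|\le\Lambda$, Propositions 2 and 4 place the coefficient of $\Lambda T$ between $\frac1\pi\log\frac{d+1}2$ and $d-1$.

## References

1. S. Datta, *Quantum simulation of hyperbolic equations and the nonexistence of a Dirac path measure*, arXiv:2604.07847 (2026).
2. T. Zastawniak, *The nonexistence of the path-space measure for the Dirac equation in four space-time dimensions*, J. Math. Phys. 30 (1989), 1354–1358.
3. P. Brenner, *The Cauchy problem for symmetric hyperbolic systems in $L_p$*, Math. Scand. 19 (1966), 27–37.
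4. B. Jefferies, *An operator bound related to Feynman–Kac formulae*, Proc. Amer. Math. Soc. 122 (1994), 1191–1202.
5. T. Ichinose, *Path integral for the Dirac equation in two space-time dimensions*, Proc. Japan Acad. Ser. A 58 (1982), 290–293.
6. B. Gaveau, T. Jacobson, M. Kac and L. S. Schulman, *Relativistic extension of the analogy between quantum mechanics and Brownian motion*, Phys. Rev. Lett. 53 (1984), 419–422.
7. J.-P. Fouque, T. Ichiba and K. L. Lam, *Probabilistic representation and Monte Carlo method for nonlinear Dirac equations*, arXiv:2610.31942 (2026).
8. B. Thaller, *The Dirac Equation*, Springer, 1992.
9. N. D. Mermin, *Extreme quantum entanglement in a superposition of macroscopically distinct states*, Phys. Rev. Lett. 65 (1990), 1838–1840.
10. R. P. Boas, *Entire Functions*, Academic Press, 1954.
11. M. Kac, *A stochastic model related to the telegrapher's equation*, Rocky Mountain J. Math. 4 (1974), 497–509.
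12. B. Z. Foster and T. Jacobson, *Spin on a 4D Feynman checkerboard*, arXiv:1610.01142.
13. W. Ichinose, *On the Feynman path integral for the Dirac equation in the general dimensional spacetime*, Commun. Math. Phys. 329 (2014), 483–508.
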